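\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cov}{\mathsf{N}}

\title{MAP Estimators for Gaussian Priors\\ under Optimal Conditions on the Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

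\begin{abstract}
We study maximum a posteriori (MAP) estimators, defined through small ball probabilities, for a measure with density proportional to $\e^{-\Phi}$ with respect to a Gaussian prior on a separable Banach space. They are known to exist, and to coincide with the minimisers of the Onsager--Machlup functional, when $\Phi$ is continuous and its negative part grows subquadratically. We determine how far these hypotheses can be relaxed. For continuous $\Phi$ we give a condition which is necessary and sufficient for the conclusion to hold stably under bounded perturbations. It is satisfied whenever $\Phi$ has a concave lower bound which makes the measure normalisable. Without any lower bound we find, for every Gaussian prior, exactly how fast the local Lipschitz constant of $\Phi$ may grow if the posterior has Gaussian tails, or if the functional is coercive. For priors with small ball exponent $\alpha$ both answers are $o(r^{2+2/\alpha})$. These results hold for balls in weaker and stronger norms as well. Finally we treat nonlinear inverse problems in white noise, where $\Phi$ may be unbounded below on every ball. The conclusion then holds almost surely if the Lipschitz constant of the forward map is $o(r^{1+2/\alpha})$, and this rate is also sharp.
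\end{abstract}

\section{Introduction}

This article concerns the most likely points of a probability measure $\mu$ on a separable Banach space $X$. The measure is specified through a centred Gaussian measure $\mu_0$ and a potential $\Phi\colon X\to\R$ by
\begin{equation}\label{e:post}
 \mu(\mathrm{d}u)=\frac1Z\,\e^{-\Phi(u)}\mu_0(\mathrm{d}u),\qquad Z=\int_X\e^{-\Phi}\ud\mu_0 .
\end{equation}
In Bayesian inversion $\mu_0$ is the prior, $\Phi$ the negative log-likelihood and $\mu$ the posterior. Let $B^\delta(z)$ be the open ball with centre $z$ and radius $\delta$. Following Dashti, Law, Stuart and Voss \cite{DLSV}, a point $\bar z$ is a \emph{MAP estimator} if $\mu(B^\delta(\bar z))/\sup_z\mu(B^\delta(z))\to1$ as $\delta\to0$. The main theorem of \cite{DLSV} asserts that MAP estimators exist and are precisely the minimisers of the \emph{Onsager--Machlup functional}
\begin{equation}\label{e:I}
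 I(u)=\Phi(u)+\tfrac12\|u\|_E^2 ,
\end{equation}
where $E$ is the Cameron--Martin space of $\mu_0$ and $\|u\|_E=\infty$ for $u\notin E$. It is assumed there that $\Phi$ is bounded below and Lipschitz on bounded sets. The strongest version known to us is due to Lambley \cite{Lam}. It requires that $\Phi$ is continuous and that
\begin{equation}\label{e:old}
 \inf_{u\in X}\bigl(\Phi(u)+\eta\|u\|_X^2\bigr)>-\infty\qquad\text{for every }\eta>0 .
\end{equation}

For $X=\R^d$ no such lower bound is needed to identify the MAP estimators. If $\Phi$ is continuous, then $\e^{-I}$ is a multiple of the Lebesgue density, and every minimiser of $I$ is a MAP estimator. In infinite dimensions $I$ involves the values of $\Phi$ only on the null set $E$, whereas the definition compares all balls of a given radius. It is natural to ask whether \eqref{e:old} can nevertheless be dropped and, if not, what should replace it.

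Theorem~\ref{t:main} identifies a tail condition which implies the conclusion of \cite{DLSV}. It is also necessary, provided that existence is required to survive bounded Lipschitz perturbations of $\Phi$. We verify this condition by means of an inequality for shifted convex sets, Theorem~\ref{t:ineq}, and obtain three criteria. Each is optimal for every Gaussian prior. Write $L(r)$ for a bound on the Lipschitz constant of $\Phi$ on the ball of radius $r$.
\begin{itemize}
\item A bound $\Phi\ge-W$ with $W$ convex suffices as soon as $\int\e^W\ud\mu_0<\infty$, which is what is needed for \eqref{e:post} to make sense (Corollary~\ref{c:convex}).
\item Gaussian tails of $\mu$ suffice if and only if $\lambda(L(r))=o(r^2)$ (Theorem~\ref{t:tails}).
\item Quadratic coercivity of $I$ suffices if and only if $\psi(L(r))=o(r^2)$. Otherwise even a unique minimiser of $I$ can fail to be a MAP estimator (Theorem~\ref{t:coercive}).
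\end{itemize}
The two functions appearing here depend only on the prior:
\begin{equation}\label{e:lp}
 \lambda(s)=-\log\int\e^{-s\|u\|_X}\mu_0(\mathrm{d}u),\qquad
 \psi(s)=\int\inf_{h\in E}\Bigl(\tfrac12\|h\|_E^2+s\|u-h\|_X\Bigr)\mu_0(\mathrm{d}u).
\end{equation}
For Wiener measure both thresholds read $L(r)=o(r^3)$. In all three cases the balls may be taken in a norm other than the one in which $\Phi$ is continuous.

In the second part of the paper we use the statistical origin of $\Phi$. A Bayesian posterior has Gaussian tails for almost all data, so the second criterion applies with no assumption on the tails. For nonlinear inverse problems in white noise we also remove the continuity of $\Phi$, under a sharp growth condition on the forward map (Theorem~\ref{t:white}).

The material is arranged as follows:
\begin{itemize}
\item section~\ref{s:setup} contains notation and definitions;
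\item section~\ref{s:MAP} proves the characterisation and the inequality for shifted convex sets;
\item section~\ref{s:opt} proves the three criteria and their optimality;
\item section~\ref{s:Bayes} treats Bayesian inversion with typical data;
\item section~\ref{s:appl} illustrates the results on path space.
\end{itemize}

We end the introduction by relating our results to earlier work. The argument in \cite{DLSV} is incomplete. It was completed for Hilbert spaces by Kretschmann \cite{Kre}, who allowed a linear lower bound on $\Phi$, and by Klebanov and Wacker \cite{KW}, who also treated diagonal priors on $\ell^p$. Lambley \cite{Lam} settled the Banach case under \eqref{e:old}. Balls of maximal mass need not exist \cite{Sch}, and we follow \cite{KW} in using asymptotically maximising sequences. For every continuous $\Phi$, minimisers of $I$ are modes in the weaker sense that goes back to Helin and Burger \cite{HB}; see \cite{Lam}. Klebanov, Lambley and Sullivan \cite{KLS} compare ten notions of mode. They observe that several distinct notions remain for measures of the form \eqref{e:post}, and give sufficient conditions under which all agree. White noise data are covered in \cite{Kre,Lam} when the potential is continuous and obeys the respective lower bound. The minimiser of $I$ in the white noise model is studied as a penalised least squares estimator in \cite{NGW}.

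The tools have their own history. Theorem~\ref{t:ineq} extends Anderson's inequality and the symmetric case of Harg\'e's inequality \cite{Har}. Its proof combines Caffarelli's contraction theorem \cite{Caf} with a device, usually attributed to Maurey, for completing a martingale to a Brownian motion; see \cite{EL}. Lemma~\ref{l:PL} is a form of the Pr\'ekopa--Leindler inequality on Wiener space \cite{FU}. The tail condition is modelled on the one in Varadhan's lemma. The link between small balls and metric entropy is due to Kuelbs and Li \cite{KL}.

\section{Set-up}\label{s:setup}

Throughout, $X\ne\{0\}$ is a real separable Banach space and $\mu_0$ is a centred Gaussian measure on $X$ with full support. We write $\|\cdot\|$ for the norms of $X$ and $X^*$, and $B^\delta=B^\delta(0)$. The closed unit ball $U$ of $E$ is compact in $X$. We put
\[
 \sigma=\max_{h\in U}\|h\|,\qquad \varphi(\delta)=-\log\mu_0(B^\delta).
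\]
The letters $c,C$ denote positive constants which may change from line to line.

We use the following standard facts \cite{Bog,LT}. For $\ell\in X^*$ let $h_\ell=\int u\,\ell(u)\,\mu_0(\mathrm{d}u)$, so that $\ell(h)=\langle h_\ell,h\rangle_E$ for $h\in E$. These vectors are dense in $E$ and in $X$, and
\begin{equation}\label{e:dual}
 \tfrac12\|u\|_E^2=\sup_{\ell\in X^*}\bigl(\ell(u)-\tfrac12\|h_\ell\|_E^2\bigr),\qquad u\in X .
\end{equation}
The shift of $\mu_0$ by $h\in E$ has density $\exp(\hat h-\frac12\|h\|_E^2)$, where $\hat h$ is a measurable linear functional, equal to $\ell$ if $h=h_\ell$. Fix an orthonormal basis $e_j=h_{\ell_j}$ of $E$ and let $P_nu=\sum_{j\le n}\ell_j(u)e_j$. Under $\mu_0$ the vectors $P_nu$ and $u-P_nu$ are independent, and $P_nu\to u$ almost surely. The law $\gamma_n$ of $P_nu$ is the standard Gaussian measure on $E_n=\mathrm{span}(e_1,\dots,e_n)$. Fernique's theorem, in its sharp form, states that $\int\e^{a\|u\|^2}\ud\mu_0<\infty$ exactly when $a<1/(2\sigma^2)$. Finally, if $V$ is Borel and $|V(u+h)-V(u)|\le\|h\|_E$ for all $u\in X$ and $h\in E$, then
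\begin{equation}\label{e:conc}
 \mu_0\Bigl(\bigl|V-\textstyle\int V\ud\mu_0\bigr|\ge t\Bigr)\le2\e^{-t^2/2},\qquad t\ge0 .
\end{equation}

We shall allow sets more general than balls.

\begin{definition}
A \emph{window} is a symmetric convex set $K\subset X$, open or closed, with $\mu_0(K)>0$. A family of windows $(K^\delta)_{\delta>0}$ is \emph{shrinking} if the functionals $\ell\in X^*$ with $\lim_{\delta\to0}\sup_{K^\delta}|\ell|=0$ separate the points of $X$.
\end{definition}

The balls of any continuous norm on $X$ form a shrinking family. So do the closed balls of a stronger, possibly infinite, lower semicontinuous norm, if they have positive measure. For a window $K$ and $z\in X$ define the measure
\[
 \nu_{K,z}(A)=\frac{\mu_0(A\cap(z+K))}{\mu_0(K)} .
\]
Given a shrinking family and a Borel potential $\Phi$ with $Z<\infty$, write $\nu^\delta_z=\nu_{K^\delta,z}$ and
\[
 R^\delta(z)=\int\e^{-\Phi}\ud\nu^\delta_z=Z\,\frac{\mu(z+K^\delta)}{\mu_0(K^\delta)},\qquad R^\delta_*=\sup_{z\in X}R^\delta(z)\in(0,\infty).
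\]

\begin{definition}\label{d:reg}
A point $\bar z\in X$ is a \emph{MAP estimator} if $R^\delta(\bar z)/R^\delta_*\to1$ as $\delta\to0$. The potential $\Phi$ is \emph{regular} if $Z<\infty$ and the following hold.
\begin{itemize}
\item[(i)] $R^\delta(z)\to\e^{-I(z)}$ as $\delta\to0$, for every $z\in X$.
\item[(ii)] $I$ attains its minimum, and the MAP estimators are exactly its minimisers.
\item[(iii)] If $\delta_n\to0$ and $R^{\delta_n}(z_n)/R_*^{\delta_n}\to1$, then a subsequence of $\mu(\,\cdot\mid z_n+K^{\delta_n})$ converges weakly to the Dirac mass $\dirac_{\bar z}$ at a minimiser $\bar z$ of $I$.
\end{itemize}
When no family is specified we mean $K^\delta=B^\delta$. We call $\Phi$ \emph{universally regular} if it is regular for every shrinking family.
\end{definition}

\begin{remark}
For balls, (iii) says that a subsequence of $(z_n)$ converges to $\bar z$ in the norm of $X$. Thus regularity comprises the conclusions of Theorems 3.2 and 3.5 and Corollary 3.10 of \cite{DLSV}, with exact maximisers replaced by asymptotic ones.
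\end{remark}

\section{Characterisation of MAP estimators}\label{s:MAP}

This section contains two theorems. The first reduces regularity to a tail condition. The second is the inequality by which that condition will be checked.

\begin{theorem}\label{t:main}
Let $\Phi$ be continuous with $Z<\infty$, and consider the condition
\begin{equation}\label{e:T}
 \lim_{M\to\infty}\ \limsup_{\delta\to0}\ \sup_{z\in X}\int_{\{\Phi<-M\}}\e^{-\Phi}\ud\nu^\delta_z=0 .
\end{equation}
For any shrinking family, \eqref{e:T} implies that $\Phi$ is regular. For balls the following are equivalent:
\begin{itemize}
\item[(a)] condition \eqref{e:T} holds;
\item[(b)] $\Phi+F$ is regular for every bounded continuous $F$;
\item[(c)] the measure with potential $\Phi+F$ has a MAP estimator for every bounded Lipschitz $F$.
\end{itemize}
\end{theorem}

A \emph{kernel} is a function $k\colon X\to[0,1]$ whose level sets $\{k\ge s\}$ are closed, symmetric and convex. We use the convention $0\cdot\infty=0$.

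\begin{theorem}\label{t:ineq}
Let $k$ be a kernel and let $f,g\colon X\to[0,\infty]$ be Borel functions with
\begin{equation}\label{e:mid}
 f(u)\,k(v)\le\sqrt{g(u+v)\,g(u-v)}\qquad\text{for all }u,v\in X .
\end{equation}
Then for every window $K$ and every $z\in X$,
\[
 \int f\ud\nu_{K,z}\int k\ud\mu_0\le\int g\ud\mu_0 .
\]
In particular, for every convex Borel function $W\colon X\to(-\infty,\infty]$,
\begin{equation}\label{e:convex}
 \int\e^W\ud\nu_{K,z}\le\int\e^W\ud\mu_0 .
\end{equation}
\end{theorem}

The case $W=0$ is Anderson's inequality. We prove Theorem~\ref{t:ineq} first, by a coupling, and return to Theorem~\ref{t:main} at the end of the section.

\begin{lemma}\label{l:coupling}
Let $K$ be an open window. There are random vectors $w,v$ in $X$ such that $w$ has law $\mu_0(\,\cdot\mid K)$, both $w+v$ and $w-v$ have law $\mu_0$, and
\begin{equation}\label{e:coup}
 \bbE\bigl[a(w)k(v)\bigr]\ge\bbE\bigl[a(w)\bigr]\int k\ud\mu_0
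\end{equation}
for every Borel function $a\ge0$ and every kernel $k$.
\end{lemma}

\begin{proof}
The law of $P_nu$ under $\mu_0(\,\cdot\mid K)$ has a density with respect to $\gamma_n$ which is proportional to $x\mapsto\mu_0\{u:x+u-P_nu\in K\}$. This function is even, and it is log-concave because Gaussian measures are log-concave. Caffarelli's theorem \cite{Caf} states that a probability measure with log-concave density with respect to $\gamma_n$ is the image of $\gamma_n$ under a $1$-Lipschitz map $T$ of the Euclidean space $E_n$.

Let $b,b'$ be independent standard Brownian motions in $E_n$ and set $w_n=T(b_1)$. This vector is centred, so the Clark--Ocone formula gives
\[
 w_n=\int_0^1A_t\ud b_t,\qquad A_t=\bbE\bigl[DT(b_1)\bigm| b_s,\ s\le t\bigr].
\]
The matrices $A_t$ have operator norm at most $1$, and we may define
\[
 v_n=\int_0^1(\mathrm{Id}-A_tA_t^{\mathsf T})^{1/2}\ud b'_t .
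\]
By L\'evy's characterisation of Brownian motion, $w_n\pm v_n$ both have law $\gamma_n$. Given $b$, the vector $v_n$ is centred Gaussian. Its covariance is dominated by that of $\gamma_n$, and hence by that of $\mu_0$. Anderson's inequality therefore yields $\bbP(v_n\in D\mid b)\ge\mu_0(D)$ for every closed symmetric convex set $D$. Consequently
\begin{equation}\label{e:coupn}
 \bbE\bigl[a(w_n)\one_D(v_n)\bigr]\ge\mu_0(D)\,\bbE\bigl[a(w_n)\bigr].
\end{equation}

The laws of $w_n$ and $w_n+v_n$ converge weakly to $\mu_0(\,\cdot\mid K)$ and $\mu_0$. Hence the pairs $(w_n,v_n)$ are tight, and any limit in law $(w,v)$ has the three required marginals. If $a\ge0$ is bounded and continuous, then $a\otimes\one_D$ is upper semicontinuous, so \eqref{e:coupn} passes to the limit. The result is an inequality between two finite Borel measures on $X$, and so it holds for all Borel $a\ge0$. Taking $D=\{k\ge s\}$ and integrating over $s\in(0,1]$ gives \eqref{e:coup}.
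\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ineq}]
Suppose first that $K$ is open and $z=h_\ell$. Put
\[
 \tilde f(u)=f(z+u)\,\e^{-\ell(u)-\|z\|_E^2/2},\qquad \tilde g(u)=g(z+u)\,\e^{-\ell(u)-\|z\|_E^2/2}.
\]
Since $\ell$ is linear, these functions also satisfy \eqref{e:mid}. With $(w,v)$ from Lemma~\ref{l:coupling}, the Cameron--Martin formula gives
\[
 \int f\ud\nu_{K,z}\int k\ud\mu_0=\bbE\tilde f(w)\int k\ud\mu_0
 \le\bbE\bigl[\tilde f(w)k(v)\bigr]
 \le\bbE\,\frac{\tilde g(w+v)+\tilde g(w-v)}2=\int g\ud\mu_0 .
\]
For general $z$, choose vectors $z_j$ of the form $h_\ell$ converging to $z$. As $K$ is open, $\one_{z+K}\le\liminf_j\one_{z_j+K}$, and Fatou's lemma applies. If $K$ is closed, apply the result to the open windows $K+B^{1/j}$, which decrease to $K$. Finally, \eqref{e:convex} is the case $f=g=\e^W$, $k=1$.
\end{proof}

From now on we fix a compact symmetric convex subset $K_0$ of the closed unit ball with $\mu_0(K_0)>0$. One may take the closed absolutely convex hull of a compact subset of $B^1$ of positive measure. Let $q$ be the Minkowski functional of $K_0$. Its sublevel sets are compact, and $q<\infty$ almost surely by the zero-one law for linear subspaces.

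\begin{lemma}\label{l:limits}
Fix a shrinking family, and let $\delta_n\to0$ and $z_n\in X$. Then a subsequence of $\nu^{\delta_n}_{z_n}$ converges weakly to $m\dirac_h$, where $h\in E$ and $0\le m\le\e^{-\|h\|_E^2/2}$. For fixed $z\in X$, the measures $\nu^\delta_z$ converge weakly to $\e^{-\|z\|_E^2/2}\dirac_z$ as $\delta\to0$.
\end{lemma}

\begin{proof}
All the measures $\nu_{K,z}$ have mass at most $1$. Theorem~\ref{t:ineq} with $f=\one_{\{q>t\}}$, $g=\one_{\{q>t-1\}}$ and $k=\one_{K_0}$ gives
\[
 \nu_{K,z}(q>t)\le\mu_0(q>t-1)/\mu_0(K_0),
\]
so they are uniformly tight. Pass to a subsequence with weak limit $\nu$. If $x$ lies in the support of $\nu$, then every neighbourhood of $x$ meets $z_n+K^{\delta_n}$ for all large $n$. Hence $\ell(z_n)\to\ell(x)$ whenever $\sup_{K^\delta}|\ell|\to0$. These functionals separate points. Thus either $\nu=0$, in which case we take $m=0$ and $h=0$, or $\nu=m\dirac_h$ with $m>0$. In the second case \eqref{e:convex} gives, for all $\ell\in X^*$,
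\[
 m\,\e^{\ell(h)}\le\liminf_n\int\e^\ell\ud\nu^{\delta_n}_{z_n}\le\e^{\|h_\ell\|_E^2/2}.
\]
By \eqref{e:dual}, $h\in E$ and $m\le\e^{-\|h\|_E^2/2}$.

If $z_n=z$ for all $n$ and $m>0$, the same argument shows that $h=z$. So every limit vanishes when $z\notin E$. When $z\in E$, the Cameron--Martin formula, Jensen's inequality and the symmetry of $K^\delta$ give $\nu^\delta_z(X)\ge\e^{-\|z\|_E^2/2}$, which identifies $m$.
\end{proof}

\begin{lemma}\label{l:nec}
Let $\Phi$ be continuous with $Z<\infty$, and let $K^\delta=B^\delta$. If a MAP estimator exists, then $I$ attains its minimum and $R^\delta_*\to\e^{-\min I}$.
\end{lemma}

\begin{proof}
Continuity of $\Phi$ at $z$ and Lemma~\ref{l:limits} give $R^\delta(z)\to\e^{-I(z)}$ for each $z$. If $\bar z$ is a MAP estimator, then $\e^{-I(z)}\le\lim_{\delta\to0}R^\delta_*=\e^{-I(\bar z)}$ for each $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
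Assume \eqref{e:T} for some shrinking family. Suppose that $\delta_n\to0$ and $\nu^{\delta_n}_{z_n}\to m\dirac_h$. Approximating $\e^{-\Phi}$ by the bounded continuous functions $\min(\e^{-\Phi},\e^M)$, we find that
\begin{equation}\label{e:weak}
 \e^{-\Phi}\nu^{\delta_n}_{z_n}\to m\,\e^{-\Phi(h)}\dirac_h\quad\text{weakly}.
\end{equation}
Together with Lemma~\ref{l:limits} this proves (i) of Definition~\ref{d:reg}. Now let $R^{\delta_n}(z_n)/R_*^{\delta_n}\to1$. Along the subsequence given by Lemma~\ref{l:limits},
\[
 \sup_{z}\e^{-I(z)}\le\lim_nR_*^{\delta_n}=m\,\e^{-\Phi(h)}\le\e^{-I(h)} .
\]
Hence $m>0$ and $h$ minimises $I$, and (iii) follows by normalising \eqref{e:weak}. Such points $z_n$ exist for every null sequence $(\delta_n)$, so $R^\delta_*\to\e^{-\min I}$. With (i) this gives (ii).

Now take $K^\delta=B^\delta$. Condition \eqref{e:T} is unaffected by adding a bounded function to $\Phi$, so (a) implies (b). Clearly (b) implies (c). Assume (c). By Lemma~\ref{l:nec} we may normalise $\Phi$ so that $\min I=0$. Fix $b>0$. The set $S=\{I\le b\}$ is closed by \eqref{e:dual}, and we claim that it is compact.

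If not, $S$ contains a sequence $(h_n)$ with mutual distances at least $2\eps>0$. Put $s=(b+1)/\eps$ and
\[
 m_n=\inf_u\bigl(I(u)+s\|u-h_n\|\bigr)\in[0,b],\qquad F_n(u)=s\|u-h_n\|-m_n-1+\tfrac1n .
\]
The sets $\{F_n<0\}\subset B^\eps(h_n)$ are disjoint. The function $F=\min(0,\inf_nF_n)$ is bounded and Lipschitz, and at each point it equals $0$ or one of the $F_n$. Since $\inf(I+F_n)=-1+1/n$, the infimum of $I+F$ is $-1$ and is not attained. This contradicts (c) and Lemma~\ref{l:nec}.

As $S$ is compact, there are $\eps,M>0$ with $\Phi\ge-M$ on $S+B^\eps$. Let $F=b\,(1-\mathrm{dist}(\cdot,S)/\eps)_+$. Then $I+F\ge b$ everywhere and $F=0$ on $\{\Phi<-M\}$. Lemma~\ref{l:nec}, applied to $\Phi+F$, gives
\[
 \limsup_{\delta\to0}\sup_z\int_{\{\Phi<-M\}}\e^{-\Phi}\ud\nu^\delta_z\le\lim_{\delta\to0}\sup_z\int\e^{-\Phi-F}\ud\nu^\delta_z\le\e^{-b}.
\]
Since $b$ is arbitrary, (a) follows.
\end{proof}

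\section{Optimal Conditions on the Potential}\label{s:opt}

In this section we establish \eqref{e:T} in the stronger form
\begin{equation}\label{e:Tstar}
 \lim_{M\to\infty}\ \sup_{K,z}\int_{\{\Phi<-M\}}\e^{-\Phi}\ud\nu_{K,z}=0,
\end{equation}
where the supremum is over all windows and all centres. The window $K=X$ shows that \eqref{e:Tstar} implies $Z<\infty$. By Theorem~\ref{t:main}, a continuous potential satisfying \eqref{e:Tstar} is universally regular.

\subsection{A general criterion and convex bounds}

\begin{theorem}\label{t:general}
Let $\Phi$ be continuous and let $\Psi\colon X\to[-\infty,\infty)$ be Borel with $\Psi\le\Phi$. Suppose that
\[
 \tfrac12\bigl(\Psi(u+v)+\Psi(u-v)\bigr)\le\Psi(u)+\omega(\|u\|,\|v\|)\qquad\text{for }u\in X,\ \|v\|\le1,
\]
where $\omega\ge0$ is finite, non-decreasing in both variables and continuous in the second. Put
\[
 \Lambda(r)=-\log\int_{\{\|v\|\le1\}}\e^{-\omega(r,\|v\|)}\mu_0(\mathrm{d}v).
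\]
If $\int\exp\bigl(\Lambda(\|u\|+2)-\Psi(u)\bigr)\mu_0(\mathrm{d}u)<\infty$, then $\Phi$ is universally regular.
\end{theorem}

\begin{proof}
Let $A_n=\{n-1\le\|u\|<n\}$ and $A_n'=\{n-2\le\|u\|<n+1\}$. Apply Theorem~\ref{t:ineq} with $f=\e^{-\Psi}\one_{A_n}$, $g=\e^{-\Psi}\one_{A_n'}$ and $k(v)=\e^{-\omega(n,\|v\|)}\one_{\{\|v\|\le1\}}$. As $\Lambda$ is non-decreasing,
\[
 \int_{A_n}\e^{-\Phi}\ud\nu_{K,z}\le\e^{\Lambda(n)}\int_{A_n'}\e^{-\Psi}\ud\mu_0\le\int_{A_n'}\e^{\Lambda(\|u\|+2)-\Psi(u)}\mu_0(\mathrm{d}u).
\]
The right-hand side is summable in $n$. So, given $\eps>0$, there is an $N$ such that $\int_{X\setminus B^N}\e^{-\Phi}\ud\nu_{K,z}\le\eps$ for all $K$ and $z$.

Next take $f=\e^{-\Psi}\one_{B^N\cap\{q>t\}}$, $g=\e^{-\Psi}\one_{\{q>t-1\}}$ and $k=\e^{-\omega(N,1)}\one_{K_0}$. This gives
\[
 \int_{B^N\cap\{q>t\}}\e^{-\Phi}\ud\nu_{K,z}\le\frac{\e^{\omega(N,1)}}{\mu_0(K_0)}\int_{\{q>t-1\}}\e^{-\Psi}\ud\mu_0 .
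\]
Since $\Lambda\ge0$, the function $\e^{-\Psi}$ is integrable, and the bound is at most $\eps$ for large $t$. The compact set $\{q\le t\}$ does not meet $\{\Phi<-M\}$ when $M$ is large. This proves \eqref{e:Tstar}.
\end{proof}

Taking $\Psi=-W$ and $\omega=0$ we obtain the first criterion.

\begin{corollary}\label{c:convex}
Let $W\colon X\to(-\infty,\infty]$ be convex and Borel with $\int\e^W\ud\mu_0<\infty$. Then every continuous $\Phi\ge-W$ is universally regular.
\end{corollary}

\begin{remark}
For continuous $W$ the integrability cannot be weakened, because without it $\Phi=-W$ does not define a probability measure. Talagrand \cite{Tal} proved that $\int\exp\bigl((\|u\|-\eps)_+^2/(2\sigma^2)\bigr)\ud\mu_0<\infty$ for every $\eps>0$; see also \cite[Section~3.1]{LT}. Hence \eqref{e:old} may be replaced by
\[
 \Phi(u)\ge-\frac{\|u\|^2}{2\sigma^2}+\eps\|u\|-C\qquad\text{for some }\eps>0 ,
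\]
and $\eps=0$ is not admissible. The corollary also allows $W$ to be infinite on a dense set. This is used in section~\ref{s:appl}.
\end{remark}

\subsection{Potentials without a lower bound}

For a non-decreasing function $L\colon(0,\infty)\to(0,\infty)$, let $\Lip(L)$ be the class of maps on $X$ which are $L(r)$-Lipschitz on $B^r$ for every $r>0$. Recall $\lambda$ and $\psi$ from \eqref{e:lp}.

\begin{theorem}\label{t:tails}
Let $0\le a<1/(2\sigma^2)$. Consider the potentials $\Phi\in\Lip(L)$ with $\int\e^{b\|u\|^2-\Phi(u)}\mu_0(\mathrm{d}u)<\infty$ for some $b>a$. The following are equivalent:
\begin{itemize}
\item[(a)] $\limsup_{r\to\infty}\lambda(L(r))/r^2\le a$;
\item[(b)] every such potential is universally regular;
\item[(c)] for every such potential, $\mu$ has a MAP estimator.
\end{itemize}
\end{theorem}

By H\"older's inequality, the case $a=0$ covers all $\Phi\in\Lip(L)$ with $\e^{-\Phi}\in L^p(\mu_0)$ for some $p>1$.

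\begin{theorem}\label{t:coercive}
Consider the potentials $\Phi\in\Lip(L)$ with $I\ge c\|\cdot\|_E^2-C$ for some $c,C>0$. The following are equivalent:
\begin{itemize}
\item[(a)] $\psi(L(r))=o(r^2)$ as $r\to\infty$;
\item[(b)] every such potential is universally regular;
\item[(c)] for every such potential with $Z<\infty$, the measure $\mu$ has a MAP estimator.
\end{itemize}
If (a) fails, the counterexample to (c) can be chosen so that $I$ has a unique minimiser.
\end{theorem}

We make some preparations before giving the proofs. Write
\[
 W_s(u)=\inf_{h\in E}\bigl(\tfrac12\|h\|_E^2+s\|u-h\|\bigr),
\]
so that $\psi(s)=\int W_s\ud\mu_0$. The function $W_s$ is convex and $s$-Lipschitz, and $0\le W_s(u)\le\min(s\|u\|,\frac12\|u\|_E^2)$. Both $\lambda$ and $\psi$ are non-decreasing and concave, and vanish at $0$. Both are $o(s)$ as $s\to\infty$. For $\lambda$ this follows from
\begin{equation}\label{e:lamup}
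 \lambda(s)\le s\delta+\varphi(\delta),\qquad\delta>0 .
\end{equation}
For $\psi$ it follows by dominated convergence, since $W_s(u)/s\to0$ by density of $E$. The triangle inequality shows that $V_s=\sqrt{2W_s}$ satisfies $|V_s(u+h)-V_s(u)|\le\|h\|_E$. Thus \eqref{e:conc} applies to $V_s$, and its mean $m_s$ satisfies
\begin{equation}\label{e:mean}
 2\psi(s)-4\le m_s^2\le2\psi(s).
\end{equation}

The two counterexamples share the following construction. Fix $\ell\in X^*$ with $\|h_\ell\|_E=1$. Given radii with $r_n\ge n$ and $r_{n+1}\ge r_n+2$, put
\[
 L_n=L(r_n),\qquad t_n=\frac{r_n+1}{\|h_\ell\|},\qquad z_n=t_nh_\ell,\qquad p_n(u)=t_n\ell(u)-\tfrac12t_n^2 .
\]
Then $\e^{p_n}\mu_0$ is the shift of $\mu_0$ by $z_n$, and $p_n(z_n+v)=\frac12t_n^2+t_n\ell(v)$. If $\chi_n$ is $L_n$-Lipschitz and negative outside $B^1(z_n)$, then
\begin{equation}\label{e:bump}
 \Phi=-\sup_n\,(\chi_n)_+
\end{equation}
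belongs to $\Lip(L)$, because only the indices with $r_n<r$ contribute on $B^r$.

\begin{proof}[Proof of Theorem~\ref{t:tails}]
Assume (a). We apply Theorem~\ref{t:general} with $\Psi=\Phi$ and $\omega(r,s)=L(r+2)s$. Two non-increasing functions of $\|v\|$ are non-negatively correlated, so $\Lambda(r)\le\lambda(L(r+2))+\varphi(1)$. For each $b>a$ we thus have $\Lambda(r+2)\le br^2+C$, and (b) follows. Clearly (b) implies (c).

Suppose that (a) fails. Choose $a<b<b'$ with $b<1/(2\sigma^2)$, and radii $r_n$ with $\lambda(L_n)\ge b'r_n^2$. Since $\lambda(s)=o(s)$, we have $r_n^2=o(L_n)$. So $L_n'=L_n-t_n\|\ell\|$ satisfies $L_n'/L_n\to1$, and concavity gives $\lambda(L_n')\ge(b'-o(1))r_n^2$. Put
\[
 \chi_n(u)=p_n(u)+n-L_n'\|u-z_n\| .
\]
For large $n$ this function is $L_n$-Lipschitz and negative outside $B^1(z_n)$. We discard the other indices and define $\Phi$ by \eqref{e:bump}. As $\int\e^{\chi_n}\ud\mu_0=\e^{n-\lambda(L_n')}$,
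\[
 \int\e^{b\|u\|^2-\Phi}\ud\mu_0\le\int\e^{b\|u\|^2}\ud\mu_0+\sum_n\e^{b(r_n+2)^2+n-\lambda(L_n')}<\infty .
\]
But $I(z_n)\le-n$, so there is no MAP estimator by Lemma~\ref{l:nec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:coercive}]
Assume (a). Choose $\theta\in(0,1)$ with $-\Phi(h)\le\frac\theta2\|h\|_E^2+C$ on $E$, and put $s_n=L(2n)/\theta$. By concavity $\psi(s_n)=o(n^2)$. Let $\|u\|<n$. Comparison with $h=0$ shows that the infimum defining $W_{s_n}(u)$ may be restricted to $\|u-h\|\le\|u\|$. Such $h$ lie in $B^{2n}$, so
\[
 -\Phi(u)\le-\Phi(h)+L(2n)\|u-h\|\le C+\theta\bigl(\tfrac12\|h\|_E^2+s_n\|u-h\|\bigr).
\]
Hence $-\Phi\le C+\theta W_{s_n}$ on $B^n$.

Choose $p>1$ and $\eta>0$ with $(1+\eta)p\theta<1$. We have $V_s^2\le(1+\eta)(V_s-m_s)^2+(1+\eta^{-1})m_s^2$. By \eqref{e:conc} and \eqref{e:mean} it follows that $\int\e^{p\theta W_s}\ud\mu_0\le C\e^{C\psi(s)}$ for all $s$. Take $b>0$ with $bp/(p-1)<1/(2\sigma^2)$. With $A_n=\{n-1\le\|u\|<n\}$, inequality \eqref{e:convex} and H\"older's inequality give
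\[
 \int_{A_n}\e^{-\Phi}\ud\nu_{K,z}\le C\e^{-b(n-1)^2}\int\e^{\theta W_{s_n}(u)+b\|u\|^2}\mu_0(\mathrm{d}u)\le C\e^{-b(n-1)^2+C\psi(s_n)} .
\]
This is summable in $n$. Since $\Phi$ is bounded on bounded sets, \eqref{e:Tstar} holds, and (b) follows. Clearly (b) implies (c).

Suppose that (a) fails, so that $\psi(L(r))\ge\kappa r^2$ for some $\kappa>0$ and arbitrarily large $r$. Along these radii $r^2=o(L(r))$. Fix $\theta\in(\frac12,1)$ with $4(1-\theta)/\|h_\ell\|^2\le\kappa/32$, and $\delta_n\in(0,\frac12]$ with $\mu_0(B^{2\delta_n})\le\e^{-2n}$. Then choose $r_n$ among these radii so large that
\[
 t_n\|\ell\|\le\frac{L_n}8,\qquad \frac{t_n^2}2+n<\frac{L_n\delta_n}4,\qquad n\le\frac{\kappa r_n^2}{32},\qquad p_n\le t_n^2\ \text{ on }B^1(z_n),
\]
and that the set
\[
 D_n=\bigl\{v\in B^{\delta_n}:W_{L_n/4}(v)\ge\kappa r_n^2/8\bigr\}
\]
satisfies $\mu_0(D_n)\ge\frac12\mu_0(B^{\delta_n})$. The last requirement can be met by \eqref{e:conc} and \eqref{e:mean}, because $\psi(L_n/4)\ge\kappa r_n^2/4$. Define
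\[
 \chi_n(u)=\min\bigl\{p_n(u)+n,\ \theta W_{L_n/2}(u)\bigr\}-\tfrac12L_n\bigl(\|u-z_n\|-\delta_n\bigr)_+ .
\]
This function is $L_n$-Lipschitz. For $\|v\|\ge2\delta_n$ we have
\[
 \chi_n(z_n+v)\le\tfrac12t_n^2+n+\tfrac18L_n\|v\|-\tfrac14L_n\|v\|<0 .
\]
Let $\Phi$ be given by \eqref{e:bump}. Then $Z\le1+\sum_n\e^n\mu_0(B^{2\delta_n})<\infty$. Since $W_s\le\frac12\|\cdot\|_E^2$, we have $I\ge\frac{1-\theta}2\|\cdot\|_E^2$. As $I(0)=0$, the origin is the unique minimiser.

It remains to bound $R^{\delta_n}(z_n)$ from below. For $h\in E$ and $v\in X$,
\[
 \tfrac12\|z_n+h\|_E^2=\tfrac12t_n^2+t_n\ell(h)+\tfrac12\|h\|_E^2\ge p_n(z_n+v)+\tfrac12\|h\|_E^2-\tfrac18L_n\|v-h\| .
\]
Therefore $W_{L_n/2}(z_n+v)\ge p_n(z_n+v)+W_{L_n/4}(v)$. For $v\in D_n$ our choices give
\[
 \theta W_{L_n/4}(v)\ge\kappa r_n^2/16\ge(1-\theta)p_n(z_n+v)+n .
\]
So $\chi_n=p_n+n$ on $z_n+D_n$, and
\[
 R^{\delta_n}(z_n)\ge\e^n\mu_0(D_n)/\mu_0(B^{\delta_n})\ge\tfrac12\e^n .
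\]
Since $\delta_n\to0$, Lemma~\ref{l:nec} shows that there is no MAP estimator.
\end{proof}

\subsection{Priors with a small ball exponent}

We say that $\mu_0$ has \emph{small ball exponent} $\alpha>0$ if $c\delta^{-\alpha}\le\varphi(\delta)\le C\delta^{-\alpha}$ for $\delta\le1$. Let $\cov(\eps)$ be the least number of balls of radius $\eps$ in $X$ needed to cover $U$, and put $\beta=\alpha/(2+\alpha)$. By \cite{KL,LL}, the upper bound on $\varphi$ implies
\begin{equation}\label{e:entropy}
 \log\cov(\eps)\le C\eps^{-2\beta},\qquad\eps>0 ,
\end{equation}
and the two-sided bound implies in addition that $\log\cov(\eps)\ge c\eps^{-2\beta}$ for small $\eps$.

\begin{corollary}\label{c:poly}
If $\mu_0$ has small ball exponent $\alpha$, then $\lambda(s)$ and $\psi(s)$ are both of exact order $s^{\alpha/(1+\alpha)}$ as $s\to\infty$. Hence condition (a) of Theorem~\ref{t:coercive}, and that of Theorem~\ref{t:tails} with $a=0$, are each equivalent to $L(r)=o(r^{2+2/\alpha})$.
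\end{corollary}

\begin{proof}
Let $\delta=s^{-1/(1+\alpha)}$. The claim for $\lambda$ follows from \eqref{e:lamup} and $\e^{-\lambda(s)}\le\e^{-\varphi(\delta)}+\e^{-s\delta}$. On $B^\delta$ we have $V_s\le\sqrt{2s\delta}$, so \eqref{e:conc} gives $m_s\le\sqrt{2s\delta}+\sqrt{2\varphi(\delta)+2}$. With \eqref{e:mean} this bounds $\psi$ from above.

For the lower bound write $\psi=\psi(s)$ and $\rho=3\psi/s$, so that $\rho\to0$. By Markov's inequality the set $\{W_s<3\psi\}\subset\sqrt{6\psi}\,U+B^\rho$ has mass at least $2/3$. Anderson's inequality then gives $2/3\le\cov(\rho/\sqrt{6\psi})\,\e^{-\varphi(2\rho)}$. For large $s$ this implies $\rho^{-\alpha}\le C(\psi/\rho^2)^\beta$. Equivalently $\rho^{-\alpha}\le C\psi$, that is, $s^\alpha\le C\psi^{1+\alpha}$.
\end{proof}

\section{Bayesian Inversion with Typical Data}\label{s:Bayes}

So far $\Phi$ was an arbitrary function. We now suppose that it is a negative log-likelihood. Thus $\Phi(u;y)$ is real-valued and jointly measurable, and for each $u$ the data $y$ have density $\e^{-\Phi(u;\cdot)}$ with respect to a $\sigma$-finite measure $\bbQ$. All these laws are equivalent to $\bbQ$. A statement valid for $\bbQ$-almost every $y$ therefore holds almost surely, whichever $u^\dagger\in X$ generated the data.

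\subsection{General likelihoods}

\begin{corollary}\label{c:data}
For $\bbQ$-almost every $y$ the following holds. If $\Phi(\cdot\,;y)\in\Lip(L)$ for some $L$, which may depend on $y$, with
\[
 \limsup_{r\to\infty}\frac{\lambda(L(r))}{r^2}<\frac1{2\sigma^2},
\]
then $\Phi(\cdot\,;y)$ is universally regular. For small ball exponent $\alpha$ it suffices that $L(r)=o(r^{2+2/\alpha})$.
\end{corollary}

\begin{proof}
For $b<1/(2\sigma^2)$, Tonelli's theorem gives
\[
 \iint\e^{b\|u\|^2-\Phi(u;y)}\mu_0(\mathrm{d}u)\,\bbQ(\mathrm{d}y)=\int\e^{b\|u\|^2}\mu_0(\mathrm{d}u)<\infty .
\]
So for almost every $y$ the inner integral is finite for all such $b$, and Theorem~\ref{t:tails} applies.
\end{proof}

\subsection{Observations in white noise}

Let $G$ be a continuous map from $X$ to a separable Hilbert space. We identify that space with $\ell^2$ and write $|\cdot|$ for its norm. The data are
\[
 y_j=G_j(u)+\xi_j,\qquad j\in\N,
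\]
with independent standard normal $\xi_j$. Here $\bbQ$ is the law of $(\xi_j)$, and
\begin{equation}\label{e:white}
 \Phi(u;y)=\tfrac12|G(u)|^2-\sum_jy_jG_j(u),
\end{equation}
where the series is read as $0$ if it diverges. This potential need not be continuous anywhere. For instance, let $X=\ell^2$ with a diagonal prior and let $G$ be the identity. Then $\Phi$ is almost surely essentially unbounded below on every ball, because $y\notin\ell^2$.

\begin{theorem}\label{t:white}\leavevmode
\begin{itemize}
\item[(i)] Suppose that $\varphi(\delta)\le C\delta^{-\alpha}$ for $\delta\le1$, and that $G\in\Lip(L)$ with $L(r)=o(r^{1+2/\alpha})$. Then the potential \eqref{e:white} is regular for almost every $y$.
\item[(ii)] Suppose that $\mu_0$ has small ball exponent $\alpha$ and that $L(r)$ is not $o(r^{1+2/\alpha})$. Then there are a constant $C$ and a map $G\in\Lip(CL)$ such that, for almost every $y$, the posterior has no MAP estimator.
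\end{itemize}
\end{theorem}

The proof rests on two lemmas. The first will replace a ball with arbitrary centre by the centred ball.

\begin{lemma}\label{l:PL}
Let $f\ge0$ be a finite, $\mu_0$-integrable Borel function, and let $F\colon X\to[0,\infty]$ be Borel with
\[
 F(w)\ge\sqrt{f(h+w)f(h-w)}\;\e^{-\|h\|_E^2/2}\qquad\text{for all }w\in X,\ h\in E .
\]
Then $\int f\ud\mu_0\le\int F\ud\mu_0$.
\end{lemma}

\begin{proof}
Put $g(u)=f(-u)$. Let $f_n(u)=\int f(x+u-P_nu)\,\gamma_n(\mathrm{d}x)$, and define $g_n$ and $F_n$ likewise. For $x_1,x_2\in E_n$ use the hypothesis with $w=u-P_nu+\frac12(x_1+x_2)$ and $h=\frac12(x_1-x_2)$. The parallelogram law and the Pr\'ekopa--Leindler inequality on $E_n$ then give $F_n\ge\sqrt{f_ng_n}$. The functions $f_n$ and $g_n$ are conditional expectations given $(\ell_j)_{j>n}$. By reverse martingale convergence and Kolmogorov's zero-one law, both tend to $\int f\ud\mu_0$ almost surely. Since $\int F_n\ud\mu_0=\int F\ud\mu_0$, Fatou's lemma finishes the proof.
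\end{proof}

We work under the hypotheses of part (i), write $\bbE$ for integration against $\bbQ$, and suppress $y$. Fix $w\in X$ and $T\in\N$. Since $\beta<1$ in \eqref{e:entropy}, Dudley's theorem shows that the Gaussian process $h\mapsto\sum_jy_jG_j(w+h)$ has a continuous version on $(TU,\|\cdot\|)$. By the It\^o--Nisio theorem the series converges uniformly there, almost surely; see \cite{LT} for both results.

Call $w$ \emph{good} for $y$ if this uniform convergence holds for every $T$. Goodness can be tested on countable dense sets, so it is a Borel condition on $(w,y)$. Each $w$ is good for almost every $y$. We discard the null set of $y$ for which $0$ is not good. For $k\ge2$ let $T_k=\lceil\log k\rceil$, and for good $w$ put
\[
 D_k(w)=\sup_{h\in T_kU}|\Phi(w+h)-\Phi(h)|,\qquad
 S_k(w)=\sum_{n\ge T_k}\e^{-n^2/2}\sup_{h\in(n+1)U}\e^{-\Phi(w+h)} .
\]
For other $w$ set both equal to $\infty$. These functions are jointly Borel in $(w,y)$.

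The function $\delta\mapsto\mu_0(B^\delta)$ is positive and log-concave, hence continuous. So there are radii $\delta_k\downarrow0$ with $\mu_0(B^{\delta_k})=2^{-k}$, and $\delta_k\le Ck^{-1/\alpha}$.

\begin{lemma}\label{l:errors}
Almost surely, as $k\to\infty$,
\[
 S_k(0)\to0,\qquad\int S_k\ud\nu_0^{\delta_k}\to0,\qquad\int(\e^{D_k}-1)\ud\nu_0^{\delta_k}\to0 .
\]
\end{lemma}

\begin{proof}
Vitale's inequality \cite{Vit} states that a bounded, separable, centred Gaussian process $(Y_t)$ satisfies
\[
 \bbE\exp\sup_t\bigl(Y_t-\tfrac12\bbE Y_t^2\bigr)\le\exp\bbE\sup_tY_t .
\]
Let $\|w\|\le1$. Cover $(n+1)U$ by $\cov(\rho/(n+1))$ subsets of diameter at most $2\rho$. On each subset apply Vitale's inequality, followed by Dudley's bound and \eqref{e:entropy}. With $L_n=L(\sigma(n+1)+2)$ this gives
\[
 \log\bbE\sup_{h\in(n+1)U}\e^{-\Phi(w+h)}\le C(n/\rho)^{2\beta}+CL_n\int_0^{2\rho}(n/\eps)^\beta\ud\eps .
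\]
Take $\rho=An^{-2/\alpha}$. Since $1/\beta=1+2/\alpha$, the right-hand side is at most
\[
 CA^{-2\beta}n^2+CA^{1-\beta}L_nn^{1-2/\alpha}.
\]
The second term is $o(n^2)$ by the hypothesis on $L$. For a large fixed $A$ the whole expression is therefore at most $n^2/8+C$. Hence $\bbE S_k(w)\le C\e^{-T_k^2/4}$, uniformly in $\|w\|\le1$. This is summable in $k$, and the first two claims follow by Tonelli's theorem.

For the third claim let $\|w\|<\delta_k\le1$ and $\bar L_k=L(\sigma T_k+2)$. Both $T_k$ and $\bar L_k$ are bounded by powers of $\log k$. On $T_kU$ we have $|G(w+h)-G(h)|\le\bar L_k\delta_k$. So the quadratic term in \eqref{e:white} contributes at most $C\bar L_k^2T_k\delta_k$ to $D_k(w)$. The process
\[
 Y(h)=\sum_jy_j\bigl(G_j(w+h)-G_j(h)\bigr),\qquad h\in T_kU,
\]
has standard deviations at most $\bar L_k\delta_k$. Its increments have standard deviation at most $2\bar L_k\min(\|h-h'\|,\delta_k)$. Dudley's bound gives $\bbE\sup|Y|\le C\bar L_kT_k\delta_k^{1-\beta}$.

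Put $s_k=k^{-(1-\beta)/(2\alpha)}$. The quadratic contribution, the standard deviations and $\bbE\sup|Y|$ are all $o(s_k)$. By Gaussian concentration for $\sup|Y|$, we obtain $\bbE\,\e^{D_k(w)/s_k}\le2$ for large $k$, uniformly in $w\in B^{\delta_k}$. Markov's inequality and the Borel--Cantelli lemma show that, almost surely, $\int\e^{D_k/s_k}\ud\nu_0^{\delta_k}\le k^2$ for large $k$. By Jensen's inequality, $\int\e^{D_k}\ud\nu_0^{\delta_k}\le k^{2s_k}\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:white}]
(i) Since $\bbE Z=1$, we have $Z<\infty$ almost surely. Fix $y$ for which this and Lemma~\ref{l:errors} hold. We have $\e^{-I}\le S_k(0)$ outside $T_kU$, and $I$ is lower semicontinuous on the compact set $T_kU$. So $I$ has compact sublevel sets in $X$, and attains its minimum.

For $\delta_{k+1}<\delta\le\delta_k$ we have $\nu_0^\delta\le2\nu_0^{\delta_k}$. With this $k=k(\delta)$, it follows that
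\[
 \eps_\delta=\int(\e^{D_k}-1+S_k)\ud\nu_0^\delta\to0\qquad\text{as }\delta\to0 .
\]
Fix $z\in X$, and put $f=\e^{-\Phi}\one_{B^\delta(z)}$ and $I_\delta(z)=\inf_{B^\delta(z)}I$. If $h+w$ and $h-w$ both lie in $B^\delta(z)$, then $w\in B^\delta$ and $h\in B^\delta(z)$. Treating $\|h\|_E\le T_k$ and $\|h\|_E>T_k$ separately, we see that Lemma~\ref{l:PL} applies with
\[
 F(w)=\one_{B^\delta}(w)\Bigl(\e^{-I_\delta(z)}\,\frac{\e^{D_k(w)}+\e^{D_k(-w)}}2+\frac{S_k(w)+S_k(-w)}2\Bigr).
\]
This yields
\begin{equation}\label{e:upper}
 R^\delta(z)\le(1+\eps_\delta)\,\e^{-I_\delta(z)}+\eps_\delta\qquad\text{for all }z\in X .
\end{equation}
For $h\in T_kU$, the Cameron--Martin formula, Jensen's inequality and symmetry give
\begin{equation}\label{e:lower}
 R^\delta(h)\ge\e^{-I(h)}\int\e^{-D_k-\hat h}\ud\nu_0^\delta\ge\e^{-I(h)-\eps_\delta}.
\end{equation}

By lower semicontinuity $I_\delta(z)\to I(z)$. So \eqref{e:upper} and \eqref{e:lower} show that $R^\delta(z)\to\e^{-I(z)}$ for every $z$, and that $R^\delta_*\to\e^{-\min I}$. This proves (i) and (ii) of Definition~\ref{d:reg}. Along any asymptotically maximising sequence, \eqref{e:upper} forces $I_\delta(z)\to\min I$. Compactness of the sublevel sets then gives a subsequence of centres converging to a minimiser, which is (iii).

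(ii) Choose radii $r_n$ with $L(r_n)\ge cr_n^{1+2/\alpha}$, $r_1$ large and $r_{n+1}>(2\sigma+1)r_n+2$. Let $z_n$ be the positive multiple of a fixed non-zero vector of $E$ with $\|z_n\|=(\sigma+1)r_n+1$. All points of $z_n+r_nU$ have $E$-norm at most $C_0r_n$, for a fixed $C_0$. Put
\[
 N_n=\lceil\exp(C_0^2r_n^2)\rceil,\qquad A_n=\sqrt{2\log N_n},\qquad\rho_n=c_0r_n^{-2/\alpha}.
\]
If $c_0$ is small enough, the lower entropy bound shows that $z_n+r_nU$ contains $N_n$ points $x_{nj}$ at mutual distances at least $2\rho_n$. The balls $B^{\rho_n}(x_{nj})$ are then pairwise disjoint, and those with index $n$ lie outside $B^{r_n}$. Index the coordinates of $\ell^2$ by the pairs $(n,j)$ and set
\[
 G_{nj}(u)=A_n\bigl(1-\|u-x_{nj}\|/\rho_n\bigr)_+ .
\]
At each point at most one coordinate is non-zero. Hence the Lipschitz constant of $G$ on $B^r$ is at most $2\max_{r_n<r}A_n/\rho_n\le CL(r)$.

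On bounded sets the sum in \eqref{e:white} is finite, so $\Phi$ is continuous, and $Z<\infty$ almost surely as before. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{e:max}
 \tfrac78A_n\le\max_jy_{nj}\le\max_j|y_{nj}|\le2A_n\qquad\text{for large }n .
\end{equation}
Since $\frac12\|x_{nj}\|_E^2\le\frac14A_n^2$, we obtain $\min_jI(x_{nj})\le(\frac14+\frac12-\frac78)A_n^2\to-\infty$. By Lemma~\ref{l:nec} there is no MAP estimator.
\end{proof}

\begin{remark}
By \eqref{e:max}, the potential just constructed has Lipschitz constant $O(A_n^2/\rho_n)=O(r_n^{2+2/\alpha})$ on the balls with index $n$, and it vanishes outside the balls. So $o(r^{2+2/\alpha})$ cannot be replaced by $O(r^{2+2/\alpha})$ in Corollary~\ref{c:data}. Unlike the results of section~\ref{s:opt}, the sharpness statements of this section are proved only for priors with a small ball exponent.
\end{remark}

\section{Applications on Path Space}\label{s:appl}

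Let $X$ be the space of continuous functions on $[0,1]$ vanishing at $0$, with the supremum norm, and let $\mu_0$ be Wiener measure. Its small ball exponent is $2$. The critical growth is therefore $r^3$ for the Lipschitz constant of $\Phi$, and $r^2$ for that of a forward map observed in white noise. For fractional Brownian motion with Hurst index $H$ the exponent is $1/H$ \cite{LS}, and the critical rates are $r^{2+2H}$ and $r^{1+2H}$.

Under Wiener measure, the $L^2$ balls and the closed H\"older balls of order $s<\frac12$ are shrinking families. So the criteria of section~\ref{s:opt} give the same MAP estimators in these norms as in the supremum norm. This includes potentials arising from point observations, which are not continuous in $L^2$.

Finally, let $4<p<6$ and consider the focusing potential
\[
 \Phi(u)=\|u\|_{L^2}^m-\|u\|_{L^p}^p .
\]
On a triangular spike of height $r$ and width $r^{-2}$ it is of order $-r^{p-2}$. Hence it has no quadratic lower bound, and \eqref{e:old} fails. On the other hand, with $\vartheta=1/(2s+1)$,
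\[
 \|u\|_{L^p}^p\le\|u\|_{L^2}^2\|u\|_\infty^{p-2},\qquad\|u\|_\infty\le C\|u\|_{L^2}^{1-\vartheta}\|u\|_{C^s}^{\vartheta},
\]
and $\vartheta(p-2)<2$ when $s<\frac12$ is close to $\frac12$. If $m$ is large enough, Young's inequality gives $\Phi\ge-\eta\|\cdot\|_{C^s}^2-C_\eta$ for every $\eta>0$. For small $\eta$, Fernique's theorem for the H\"older norm shows that Corollary~\ref{c:convex} applies. Thus $\Phi$ is universally regular.

\end{document}
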